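# The sharp stability threshold for sum-free sets in $\mathbb F_5^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reiher and Zotova proved that a sum-free set $A\subseteq\mathbb F_5^n$ with $|A|\ge 28\cdot5^{n-3}$ lies in two parallel affine hyperplanes or is a VL-set. We prove that $|A|>26\cdot 5^{n-3}$ already forces $A$ to lie in two parallel affine hyperplanes or in a VL-set. The constant 26 is best possible for every $n\ge3$, so this determines $\mathrm{sf}_2(\mathbb F_5^n)$. We also construct aperiodic maximal sum-free sets of size $5^{n-1}+3$.

## 1. Introduction

A set $A\subseteq\mathbb F_5^n$ is *sum-free* if $(A+A)\cap A=\varnothing$. It is *normal* if some linear functional takes only the values $\pm1$ on $A$. A *VL-set* is a set of the form
$$\{(x,y)\in\pm\{(1,1),(1,2)\}\}\ \cup\ \{y=0,\ x\ne0,\ z=\pm1\},\tag{1}$$
where $x,y,z$ are independent linear functionals. It is sum-free, is not normal, and has $28\cdot5^{n-3}$ elements. The set $\Lambda$ of [RZ2], in coordinates $X,Y,Z$, is the case $(x,y,z)=(X-Y,\,X-2Y,\,X+2Z)$.

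**Previous results.** Lev [L] proved that sum-free sets with more than $37.5\cdot5^{n-3}$ elements are normal, and constructed non-normal ones of size $5^{n-1}+1$. Versteegen [V] lowered the threshold to $30\cdot 5^{n-3}$ and gave the example (1). The best previous result is due to Reiher and Zotova [RZ2]: a sum-free set with at least $28\cdot5^{n-3}$ elements is normal or a VL-set.

Their theorem gives no information below that size. They propose studying the next invariant in the hierarchy of [RZ1], namely $\mathrm{sf}_2(\mathbb F_5^n)$. This is the largest size of a sum-free set that is neither normal nor contained in a VL-set. We determine it.

**Theorem 1.** *Let $n\ge3$. Every sum-free set $A\subseteq\mathbb F_5^n$ with $|A|>26\cdot5^{n-3}$ is normal or is contained in a VL-set. The bound is sharp, that is,*
$$\mathrm{sf}_2(\mathbb F_5^n)=26\cdot5^{n-3}.$$

Theorem 1 contains the main theorem of [RZ2], which our proof does not use. We do not classify the sets of size exactly $26\cdot5^{n-3}$.

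**Corollary 2.** *For $n\ge3$, the largest size of a sum-free set $A\subseteq\mathbb F_5^n$ for which $A\cup(-A)$ is not sum-free is $26\cdot5^{n-3}$.*

Let $t(G)$ be the largest size of an inclusion-maximal sum-free subset of $G$ that is *aperiodic*, meaning invariant under no nonzero translation. In [RZ2] it is shown that $t(\mathbb F_5^3)=28$, and the case $n\geq4$ is left open.

**Theorem 3.** *For $n\ge4$ we have $5^{n-1}+3\le t(\mathbb F_5^n)\le26\cdot5^{n-3}$. In particular, $128\le t(\mathbb F_5^4)\le130$.*

**Method.** Following [V] and [RZ2], we find by induction a hyperplane on which $A$ is normal, and apply Kneser's theorem on the resulting $5\times5$ grid of cosets. The two hardest grid configurations, treated in Sections 5 and 7, are perturbations of the functions $f_\beta$ and $f_\gamma$ of [RZ2].

There are three new ingredients. We choose the hyperplane with the most points of $A$. We prove Kneser-type inequalities for the symmetrised weights. Finally, a second-moment argument over hyperplane sections handles the case where no hyperplane is rich.

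## 2. Tools and set-up

We use three known results.

**The planar case** ([V]; see [RZ2, Theorem 1.1]). Every sum-free subset of $\mathbb F_5^2$ with at least six elements is normal.

**Kneser's theorem** [Kn]. If $X,Y$ are finite nonempty subsets of an abelian group and $M$ is the stabiliser of $X+Y$, then $|X+Y|\ge|X+M|+|Y+M|-|M|$.

**Kemperman's theorem** ([Ke]; see [G, Theorem 9.1]). We need only the following part. Let $X,Y$ be finite nonempty subsets of a nontrivial abelian group, with $X+Y$ aperiodic and $|X+Y|=|X|+|Y|-1$. Then there are a nonzero subgroup $L$ and nonempty sets $X_0\subseteq X$ and $Y_0\subseteq Y$, each inside one $L$-coset, such that $X\setminus X_0$ and $Y\setminus Y_0$ are unions of $L$-cosets and one of the following holds:

- $X_0$ or $Y_0$ is a singleton;
- $X_0,Y_0$ are progressions with a common difference of order at least $|X_0|+|Y_0|-1$;
- $X_0+Y_0$ is a coset of a subgroup;
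- $|X_0|+|Y_0|$ is the order of a subgroup.

**Lemma 4.** *Let $X,Y\subseteq\mathbb F_5^d$, with $X+Y$ aperiodic and $|X+Y|=|X|+|Y|-1$. Suppose that $|X|,|Y|\ge2$, and that $|X|+|Y|$ is at least 7 and is not a power of 5. Then $5^{d-1}$ divides neither $|X|$ nor $|X+Y|$.*

*Proof.* The pair $(X,Y)$ itself satisfies none of the four alternatives, so $L$ is proper and $|L|$ divides $5^{d-1}$. The set $X+Y$ is a union of $L$-cosets together with $X_0+Y_0$, which lies in one $L$-coset. If $|L|$ divided $|X|$ or $|X+Y|$, then $X+Y$ would be $L$-periodic. ∎

In Sections 2–7 we prove the structural statement of Theorem 1 by induction on $n$, starting from the planar case. Let $G=\mathbb F_5^n$ with $n\ge3$, and put
$$\|X\|=|X|/5^{n-3}.$$
Let $A\subseteq G$ be sum-free with $\|A\|>26$.

From now on, hyperplanes contain $0$. Call a hyperplane $H$ *dense* if $\|A\cap H\|>5.2$, *heavy* if $\|A\cap H\|>6$, and *normal* if $A\cap H$ is normal in $H$. The induction hypothesis gives:

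**(IH)** If $H$ is dense, then $H$ is normal or $A\cap H$ lies in a VL-set of $H$. If $\|A\cap H\|>5.6$, then $H$ is normal.

Two independent functionals simultaneously take values in $\{\pm1\}$ on exactly $4/25$ of a space. Hence:

**(U)** If a subspace $V$ satisfies $|A\cap V|>\frac4{25}|V|$, then a functional on $V$ with values $\pm1$ on $A\cap V$ is unique up to sign.

The six hyperplanes through a subspace $V$ of codimension 2 satisfy
$$\sum_{H\supset V}|A\cap H|=|A|+5|A\cap V|.\tag{2}$$

**Lemma 5.** *Some two-dimensional subspace contains at least seven points of $A$.*

*Proof.* Let $v\in A$. There are $(5^{n-1}-1)/4$ planes through $\langle v\rangle$, and $|A\setminus\langle v\rangle|\ge|A|-2\ge5^{n-1}$. So one of these planes has at least five points of $A$ outside $\langle v\rangle$. It has at least six points of $A$ in all, so by the planar case it contains a pair $\pm v'\in A$. Repeat the argument with $v'$ in place of $v$. ∎

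In particular, a heavy hyperplane exists when $n=3$.

## 3. When no hyperplane is heavy

Throughout this section we assume that no hyperplane is heavy, so $n\ge4$.

**Lemma 6.** *Every dense hyperplane is normal.*

*Proof.* Count points in units of $5^{n-4}$. Then $A$ has more than 130 units, and each hyperplane contains at most 30 of them.

Suppose that $F$ is a dense hyperplane and that $A\cap F$ lies in a VL-set (1) of $F$. Then $A\cap F$ has $28-D$ units, where $0\le D<2$. Inside $F$, put
$$V_1=\{y=x\},\quad V_2=\{y=2x\},\quad V_3=\{y=0\},\quad N=\{x=y=0\}.$$
The sets $A\cap V_i$ have $10-D_1$, $10-D_2$ and $8-D_3$ units, where $D_i\ge0$ and $D_1+D_2+D_3=D$.

For $i=1,2$, equation (2) shows that the five hyperplanes through $V_i$ other than $F$ have a total of more than $152+D-5D_i$ units. This total is at most 150, so $5D_i>2+D$. It follows that $5D_3<3D-4$.

Choose $i\in\{1,2\}$ with $D_i\le D/2$. The corresponding total exceeds 149, so all five hyperplanes have more than 29 units and are normal. By (U), their functionals restrict to $\pm x$ on $V_i$, and therefore vanish on $N$. Thus, for every $v\notin F$, at most two of the four cosets $jv+N$ with $j\ne0$ meet $A$.

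The five hyperplanes through $V_3$ other than $F$ have a total of more than $142+D-5D_3>140$ units. One of them, $H$, has more than 28 units and is normal. Its functional restricts to $\pm z$ on $V_3$, so it does not vanish on $N$. Hence every $N$-coset in $H$ contains at most 2 units of $A$. At most 10 of the 20 cosets in $H\setminus V_3$ meet $A$. So $H$ has at most $8+20$ units, a contradiction. ∎

**Proposition 7.** *If $n\ge5$, then $A$ is normal.*

*Proof.* Call a functional $\lambda$ on $G$ *good* if $\|\{v\in A:\lambda(v)\ne\pm1\}\|<7$. We first show that the functional $\lambda_H$ of any dense hyperplane $H$ extends to a good functional.

Let $K=\ker\lambda_H$. For each of the 20 cosets $C$ of $K$ outside $H$, let $y_C=|A\cap C|/|C|$. Put $Y=\sum_C y_C>0$.

Let $M$ be a hyperplane of $K$. There are at least 31 choices of $M$. The five hyperplanes of $H$ through $M$ other than $K$ cover $A\cap H$. One of them, $V$, therefore has $|A\cap V|\ge|A\cap H|/5$. Similarly, some hyperplane $H_M\ne H$ of $G$ through $V$ contains at least a fifth of $A\setminus H$.

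Then $H_M$ is dense, hence normal. By (U) applied to $V$, some extension $\lambda_M$ of $\lambda_H$ to $G$ takes only the values $\pm1$ on $A\cap H_M$.

Let $s_{C,M}$ be the density of $A$ in the $M$-coset $C\cap H_M$. Then $\sum_Cs_{C,M}\ge Y$, and $s_{C,M}=0$ whenever $\lambda_M(C)\ne\pm1$. Let $\beta_M$ be the sum of $y_C$ over the cosets with $\lambda_M(C)\neq\pm1$. Then $\beta_M<Y$, and Cauchy–Schwarz on the remaining cosets gives
$$\sum_{C:\,y_C>0}\frac{(s_{C,M}-y_C)^2}{y_C}\ \ge\ \beta_M+\frac{\beta_M^2}{Y-\beta_M}=\frac{\beta_MY}{Y-\beta_M}.\tag{3}$$

Identify $C$ with $K$ by a translation, and expand the indicator function of $A\cap C$ in characters. Then $s_{C,M}-y_C$ is a sum, with unimodular factors, of the four coefficients at the nontrivial characters that are trivial on $M$. Each nontrivial character belongs to exactly one $M$. By Cauchy–Schwarz and Parseval,
$$\sum_M(s_{C,M}-y_C)^2\le4y_C(1-y_C).$$

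If no $\lambda_M$ is good, then $\beta_M\ge1.4$ for every $M$. Summing (3) over $M$ gives
$$31\cdot\frac{1.4\,Y}{Y-1.4}\le4(20-Y),\qquad\text{that is,}\qquad 20Y^2-211Y+560\le0.$$
This is impossible, since $211^2=44521<44800$. So a good extension exists.

Next, every $v\in A$ lies in a dense hyperplane. Indeed, put $\theta=(5^{n-2}-1)/(5^{n-1}-1)$. The average of $|A\cap H|$ over hyperplanes $H\ni v$ is at least $1+26\cdot5^{n-3}\theta$. This exceeds $26\cdot5^{n-4}$, because
$$26\cdot5^{n-3}\left(\tfrac15-\theta\right)=\frac{104}{125}\cdot\frac{5^{n-1}}{5^{n-1}-1}<1.$$
Thus every $v\in A$ has a good functional $\lambda$ with $\lambda(v)=\pm1$.

Finally, let $\lambda,\lambda'$ be good. The set $A'$ of points of $A$ where both take values $\pm1$ has $\|A'\|>26-14=12$. It lies in $\ker(\lambda-\lambda')\cup\ker(\lambda+\lambda')$. As no hyperplane is heavy, this forces $\lambda'=\pm\lambda$. Hence $A$ is normal. ∎

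For $n=4$ we record some facts for later use.

**Lemma 8.** *Let $n=4$, and let $H$ maximise $m=|A\cap H|$. Then $28\le m\le30$, and $H$ is normal, with functional $\lambda$ say. The sets $B^\pm=(\pm A)\cap\{v\in H:\lambda(v)=1\}$ satisfy $|B^+\cup B^-|\ge15$, and*
$$|B^++M|+|B^-+M|\ge35$$
*for every one-dimensional subspace $M\le\ker\lambda$.*

*Proof.* By (2), every plane $V$ through $0$ satisfies $131+5|A\cap V|\le6m$. Lemma 5 gives $m\ge28$, and Lemma 6 gives normality.

Suppose $|B^+\cup B^-|\le14$. Then $m=28$, and $B^+=B^-$ has 14 points. The six affine lines through one of these points cover the other 13, so four points are collinear. They span a plane with eight points of $A$, which gives the contradiction $171\le168$.

Suppose the last assertion fails. Then $B^+$ and $B^-$ meet six translates of $M$, counted with multiplicity. Only five translates are available, so one meets both sets. Its span contains at least $m-20$ points of $A$. Then $131+5(m-20)\le6m$, so $m\ge31$, a contradiction. ∎

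## 4. The grid

Assume from now on, for a contradiction, that $A$ is neither normal nor contained in a VL-set. Fix a hyperplane $H$ maximising $|A\cap H|$, and write $\|A\cap H\|=2\alpha$. By Section 3 there are two cases.

- **Heavy case:** $\alpha>3$. We put $h=6-\lceil\alpha\rceil$.
- **Exceptional case:** $n=4$, $2.8\le\alpha\le3$, and Lemma 8 applies. We put $h=2.3$.

In both cases $H$ is normal. In particular $\alpha\le5$, so $h\in\{1,2,2.3\}$.

Let $K\le H$ be the kernel of the functional of $H$. We call the cosets of $K$ *cells*. They form the group $G/K\cong\mathbb F_5^2$, and each cell $P$ has $\|P\|=5$. For a cell $P$, put
$$P^\pm=(\pm A)\cap P,\qquad S_P=P^+\cup P^-,$$
$$f(P)=\|P^+\|,\qquad g(P)=\tfrac12\big(f(P)+f(-P)\big),\qquad\sigma(P)=\|S_P\|\ge g(P).$$
The set $A\cap H$ lies in two cells $\pm a$, and $g(a)=\alpha$. The sum of $g$ over representatives of the twelve pairs $\pm P\neq0$ exceeds 13.

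Call $P$ *two-sided* if both $P^+$ and $P^-$ are nonempty. This holds whenever $g(P)>2.5$.

A *free triple* consists of nonempty subsets $X,Y,Z$ of three cells with sum zero, such that $0\notin X+Y+Z$. The stabiliser $M$ of $X+Y$ is then a proper subspace of $K$, so $\kappa=\|M\|\in\{1,\frac15,\frac1{25},\dots\}$. Kneser's theorem gives
$$\|X+M\|+\|Y+M\|+\|Z+M\|\le5+\kappa.\tag{4}$$
Since $\|Z+M\|$ is a multiple of $\kappa$, it follows that
$$\|X\|+\|Y\|\le6-\lceil\|Z\|\rceil.\tag{5}$$

In the exceptional case, Lemma 8 gives $\sigma(a)\ge3$, and also $\|S_a+M\|\ge4$ when $\kappa=1$. So in that case (4) yields:

**(E)** A free triple $(X,Y,S_a)$ has $\|X\|+\|Y\|\le2$, unless $\kappa=\frac15$, $\sigma(a)=3$ and $\|X\|+\|Y\|=2.2$.

**Lemma 9.** *Let $P+Q+R=0$ be cells.*

*(a) If $g(R)>0$, then $g(P)+g(Q)\le5$.*

*Suppose now that $g(P),g(Q)>0$ and that $R$ is two-sided. Then:*

*(b) $g(P)+g(Q)\le6-\lceil g(R)\rceil$.*

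*(c) In the exceptional case, if $R=a$, then $g(P)+g(Q)\le2.3$.*

*(d) If $g(R)>3.5$ and $\sigma(R)>4$, then $g(P)+g(Q)<1.6$.*

*Proof.* Since $A$ is sum-free, $0\notin P^{\epsilon_1}+Q^{\epsilon_2}+R^{\epsilon_3}$ unless the three signs agree. In particular, if $S_R\ne\varnothing$, then neither $P^++Q^-$ nor $P^-+Q^+$ is a whole cell. The pigeonhole principle gives (a).

For the rest, put $t=2g(P)+2g(Q)$ and $j=\lceil g(R)\rceil$. Up to exchanging $P$ with $Q$, and $A$ with $-A$, there are three situations.

*(i) All four sets $P^\pm,Q^\pm$ are nonempty.* The triples $(P^+,Q^-,S_R)$ and $(P^-,Q^+,S_R)$ are free. Now (b) and (d) follow from (5), and (c) follows from (E).

*(ii) $P^-=\varnothing$, and exactly one of $Q^\pm$ is nonempty.* The triple $(P^+,S_Q,R^-)$ is free, and $t=\|P^+\|+\|S_Q\|$. Also $\|R^-\|\ge2g(R)-5>2j-7$. So (5) gives $t\le12-2j$, proving (b).

In (d) we have $\|R^-\|>2$, so $t\le3$. In (c), if $\kappa=\frac15$, then $t\le5.2-0.6=4.6$. If $\kappa=1$, then Lemma 8 gives $\|R^-+M\|\ge2$, so $t\le4$.

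*(iii) $P^-=\varnothing$, and both $Q^\pm$ are nonempty.* Apply (4) to the free triples $(P^+,Q^-,S_R)$ and $(P^+,Q^+,R^-)$. Let their stabilisers be $M_1,M_2$, and put
$$\kappa_i=\|M_i\|,\quad p=\|P^+\|,\quad p_i=\|P^++M_i\|,\quad r=\|S_R+M_1\|+\|R^-+M_2\|.$$
Let $\kappa=\min(\kappa_1,\kappa_2)$. Since $p_i\ge\max(p,\kappa_i)$, adding the two inequalities gives
$$t\le10+\kappa_1+\kappa_2+p-p_1-p_2-r\le10+\kappa-r.\tag{6}$$
The number $r$ is a multiple of $\kappa$, and $r\ge2g(R)>2j-2$. So $r\ge2j-2+\kappa$, proving (b).

In (d), $\kappa_1=1$ would give $1+1+5\le6$ in (4). Hence $\kappa\le\frac15$ and $t<10.2-7=3.2$.

In (c), if $\kappa=\frac15$, then $t\le10.2-5.6=4.6$. If $\kappa=1$ and $r\ge7$, then $t\le4$. Otherwise $\kappa=1$ and $r=6$, so $M_1\ne M_2$ by Lemma 8. Then $p\le p_1p_2/5$, and the first inequality in (6) gives $t\le1+(5-p_1)(5-p_2)/5\le4.2$. ∎

**Lemma 10.** *Suppose that $g(P),g(2P)>0$ and $g(P)+g(2P)>2.8$. Then the hyperplane spanned by $P$ is normal, and its functional does not vanish on $K$. In particular, $f(jP)\le2$ for every $j$.*

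*Proof.* Normality follows from (IH). A functional vanishing on $K$ cannot take values $\pm1$ on both $P$ and $2P$. ∎

**Lemma 11.** *There is no functional $\lambda$ on $G/K$ that takes values $\pm1$ on all cells meeting $A$, apart from at most one pair $\pm C$ with $\lambda(C)=2$.*

*Proof.* Suppose there is. Since $A$ is not normal, the pair $\pm C$ exists and $c=g(C)>0$. Choose coordinates $(x,y)$ on $G/K$ with $x=\lambda$ and $C=(2,0)$, and put $p_i=g(1,i)$. Then $c+\sum_ip_i>13$. Lemma 9(a) gives $p_i+p_{-i}\le5$, so $c+p_0>3$.

If $p_0=0$, then $c>3$. If $p_0>0$, then Lemma 10 gives $p_0\le2$ and $f(\pm C)\le2$, and so $c>1$. In either case $C$ is two-sided and $p_0\le2$.

If $p_i,p_{-i}>0$ for some $i\ne0$, then Lemma 9(b) gives $p_i+p_{-i}+c\le6$. The total is then at most $6+5+2=13$, a contradiction. So, after rescaling $y$, the only cells with $y\ne0$ that can meet $A$ are $\pm(1,1)$ and $\pm(1,2)$.

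If $p_0=0$, the functional $2x+2y$ shows that $A$ is normal. If $p_0>0$, extend the functional from Lemma 10 to a functional $z$ on $G$. Then $A$ lies in the VL-set (1). Both conclusions contradict our assumption. ∎

Choose coordinates on $G/K$ with $a=(1,0)$, and put
$$U=\sum_ig(i,1),\qquad W=\sum_ig(i,2),\qquad\tau=13-\alpha.$$
After rescaling the second coordinate, we may assume that $U\ge W$. Checking the three values of $h$ gives
$$U+W>\tau\ge\max(7+h,\ 5+2h),\qquad 5-\alpha\le h.\tag{7}$$
In particular, $U>4$ and $U>h+2.5>2h$.

## 5. The heavier pair of rows has a gap

**Lemma 12.** *We have $g(i,1)=0$ for some $i$.*

*Proof.* Suppose not. Summing Lemma 9(b) or (c) around the row gives $2U\le5h$, so $h\ne1$.

Let $P$ be a cell in row $1$ or $-1$. If $A$ meets $P+a$ or $P-a$, then $f(P)\le5-\sigma(a)$. Otherwise $A$ meets both $-P-a$ and $-P+a$, and then $f(P)\le5-\max(f(a),f(-a))$. Either way, $f(P)\le5-\alpha\le h$. Together with (5) and (E), this shows that any two consecutive cells in these rows have total $f$-value at most $h$.

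Put $Y_i=A\cap(i,1)$ and $\rho=\sum_i\|Y_i\|$. Replacing $A$ by $-A$ if necessary, we have $\rho\ge U>2h$. So all five sets $Y_i$ are nonempty, and each $(Y_i,-Y_{i+1},S_a)$ is a free triple.

*The exceptional case.* Here $\rho>5$, so some $i$ has $\|Y_i\|+\|Y_{i+1}\|>2$. By (E) and Kneser's theorem, $|Y_i|+|Y_{i+1}|=11$, and $Y_i-Y_{i+1}$ is aperiodic with exactly 10 elements. By Lemma 4 with $d=2$, one of the two sets is a singleton. Then $\rho\le0.2+2\cdot2.2<5$, a contradiction.

*The case $h=2$.* Write $\alpha=3+\delta$ with $0<\delta\le1$. Then $\rho>5-\delta/2$, so
$$\|Y_i\|\ge\rho-4>1-\delta/2\quad\text{for all }i.$$
Choose $i$ with $\|Y_i\|+\|Y_{i+1}\|\ge2\rho/5>2-\delta/5$, and let $M,\kappa$ belong to the corresponding free triple. By (4), $\kappa>4\delta/5$. Both $\|Y_i\|$ and $\|Y_{i+1}\|$ therefore exceed $1-\kappa$. Since $\|S_a+M\|\ge3+\kappa$, inequality (4) now forces
$$\|Y_i+M\|=\|Y_{i+1}+M\|=1.$$

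Let $d=\dim K/M$. Modulo $M$, both sets have $5^{d-1}$ elements. Their difference set is aperiodic and has fewer than $2\cdot5^{d-1}$ elements, so it has exactly $2\cdot5^{d-1}-1$. Lemma 4 forces $d=1$. Thus $\kappa=1$, and $Y_i$ lies in a single $M$-coset.

If some $Y_j$ lies in one $M$-coset, then so does $Y_{j+1}$. Otherwise we would have $\|Y_{j+1}-Y_j\|>2-\delta\ge5-\sigma(a)$. Hence every $Y_j$ lies in one $M$-coset. By the pigeonhole principle, each $Y_{j+1}-Y_j$ is a full $M$-coset, and it is disjoint from $S_a$. As $\sigma(a)>3$, it is the same coset $e+M$ for all $j$.

Put $V=M+\langle e\rangle\le H$. Then $A\cap V=\varnothing$, and all the $Y_j$ lie in one coset $T$ of $V$.

Suppose that a point $v\in A$ in row $-1$ lies outside $-T$. Then $v+T$ is a nonzero coset of $V$ in $H$, and $\|A\cap(v+T)\|\le5-\rho<\delta/2$. Each of the other three nonzero cosets meets $a\cup(-a)$ in two $M$-cosets. So $6+2\delta=\|A\cap H\|<6+\delta/2$, which is false.

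Therefore the hyperplane spanned by $T$ contains all points of $A$ in rows $\pm1$. These have total size $2U>9>2\alpha$, contradicting the choice of $H$. ∎

## 6. Reduction to one configuration

Put $u_i=g(i,1)$ and $w_i=g(2i,2)$. After a shear, we may assume that $u_0=\max_iu_i$. Put $b=(0,1)$. The choice of $H$ gives $u_0\le\alpha$.

Call two entries *neighbours* if they are consecutive in one of the cycles
$$(u_0,u_1,u_2,u_{-2},u_{-1}),\qquad(w_0,w_2,w_{-1},w_1,w_{-2}).$$
Their cells then differ by $\pm a$. We use the following facts, which are invariant under the reflection $i\mapsto-i$.

**(F1)** Two positive neighbours have sum at most $h$. An entry with a positive neighbour is at most $5-\alpha\le h$. Both statements follow from Lemma 9. Consequently, two neighbours have sum at most $h$ unless one of them exceeds $h$, and an entry exceeding $h$ has only zero neighbours.

**(F2)** Lemma 9 applies to each of the triples $(u_0,u_2,w_1)$, $(u_0,u_{-2},w_{-1})$ and $(u_0,w_2,w_{-2})$, since their cells sum to zero with suitable signs.

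**(F3)** If $u_i,w_i>0$, then $u_i+w_i\le2.8$ or $u_i,w_i\le2$. This is Lemma 10.

**(F4)** If $w_1=0$, then at least two of $u_{-2},w_0,w_2$ are positive. If $w_{-1}=0$, then at least two of $u_2,w_0,w_{-2}$ are positive. This is Lemma 11 for the functionals $x-y$ and $x+y$.

**(F5)** We have $u_{\pm1}=0$ and $u_0>2$. If $u_2,u_{-2}>0$, then $u_0>2.5$.

To prove (F5), note that by Lemma 12 the sum $U>2h$ splits into two pairs of neighbours. So $u_0>h$, and $u_{\pm1}=0$. If both $u_{\pm2}$ are positive, then $u_0\ge U-h>2.5$. Otherwise $u_0\ge U/2>2$.

We now show that $U+W\le\tau$, contrary to (7), in all but one configuration.

**Case 1: $w_0>0$.** Lemma 9(a) for $(b,b,-2b)$ gives $u_0\le2.5$. By (F5) and reflection, we may assume $u_{-2}=0$. Then $1.5<u_2\le2.5$. By (F3), $u_0+w_0\le2.8$, and also $u_2+w_2\le2.8$ if $u_2>2$. By (F4), $w_1$ or $w_2$ is positive. So each of $w_{-1},w_2,w_{-2}$ has a positive neighbour.

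Suppose first that $w_1\le h$. Then $w_1+w_{-2}\le h$ and $w_2+w_{-1}\le h$. If $u_2\le2$, we get $U+W\le2.8+2+2h<\tau$. If $u_2>2$, we get
$$U+W\le2.8+2.8+h+(5-\alpha)<\tau.$$

Suppose next that $w_1>h$. Then $w_{-1}=w_{-2}=0$, and
$$U+W=(u_0+u_2+w_1)+(w_0+w_2).$$
If one of the cells of $u_0,u_2,w_1$ is two-sided, then Lemma 9(b) bounds this by $6+h<\tau$.

Otherwise $w_1\le2.5$. For each of $u_0$ and $u_2$, choose the sign of its cell $P$ so that $f(-P)=0$ and $f(P)>3$. Then $f(2P)=0$ by the pigeonhole principle. Also $f(P)+f(-2P)\le5$, because $(-2P)+(-2P)=P$. Hence $u_0+w_0\le2.5$ and $u_2+w_2\le2.5$, so $U+W\le7.5<\tau$.

**Case 2: $w_0=w_1=w_{-1}=0$.** By (F4), all of $u_{\pm2},w_{\pm2}$ are positive. By (F5), $b$ is two-sided. Therefore
$$U+W=(u_0+w_2+w_{-2})+(u_2+u_{-2})\le6+h<\tau.$$

**Case 3: $w_0=0$, and exactly one of $w_{\pm1}$ is positive.** Say $w_1>0=w_{-1}$. By (F4), $u_2,w_{-2}>0$. So
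$$w_1+w_{-2}\le h,\qquad u_0+u_2\le5,\qquad u_0+w_2\le5.$$
If $u_{-2}>0$, then $U+W\le(u_0+w_2)+2h\le\tau$. If $u_{-2}=0$, then (F3) gives
$$U+W\le5+\min(u_2,w_2)+h\le7+h\le\tau.$$

**Case 4: $w_0=0$ and $w_1,w_{-1}>0$.** By (F1), $W\le2h$. If one of $u_{\pm2}$ vanishes, then $U\le5$ by (F2), and $U+W\le\tau$.

So both are positive, and $U+W\le u_0+3h\le\alpha+3h$. This is at most $\tau$ when $h=1$ or $h=2.3$. Hence $h=2$ and $\alpha\le4$. If $w_2$ or $w_{-2}$ vanishes, then
$$U+W\le4+2+2+(5-\alpha)=\tau.$$

The remaining configuration has $h=2$ and $u_{\pm1}=w_0=0$, with all six entries $u_{\pm2},w_{\pm1},w_{\pm2}$ positive.

## 7. The last configuration

Write $\alpha=4-\delta$ and $u_0=4-\varepsilon$, where $0\le\delta\le\varepsilon$. Let $\Gamma$ consist of the twelve cells
$$(\pm2,\pm1),\qquad(\pm1,\pm2),\qquad(\pm2,\pm2),$$
with independent signs. By (7),
$$\sum_{P\in\Gamma}f(P)=2(U+W-u_0)>10+2\delta+2\varepsilon.\tag{8}$$
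By (F1) this sum is at most 12. So $\delta+\varepsilon<1$ and $\delta<\frac12$. We will show that all points of $A$ in these cells lie in one hyperplane, contradicting the choice of $H$.

Call two cells *adjacent* if they differ by $\pm a$ (horizontally) or by $\pm b$ (vertically). The resulting graph on $\Gamma$ is the 4-cycle $(\pm2,\pm2)$, with a path of length three joining the ends of each of its edges. It is therefore 2-connected.

Partition $\Gamma$ into six horizontal *dominoes*: $\{(2,j),(-2,j)\}$ for $j=\pm1$, and $\{(1,j),(2,j)\}$ and $\{(-1,j),(-2,j)\}$ for $j=\pm2$.

**Step 1: bounds on cells.** One of the sums $u_2+u_{-2}$, $w_1+w_{-2}$, $w_{-1}+w_2$ exceeds $5/3$. Lemma 9(d) therefore gives $\sigma(a)\le4$, and so
$$f(\pm a)\ge4-2\delta>3.\tag{9}$$

Let $\{P,Q\}$ be a domino. Since $A$ meets $Q$ or $-Q$, some translate of $A\cap P$ lies in $a$ or $-a$ and avoids $A$. Hence $f(P)\le1+2\delta<2$. If $A$ meets $Q$ itself, we have the better bound $f(P)\le5-\sigma(a)\le1+\delta$.

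Since $\sigma(a),\sigma(b)>3$, it now follows from (5) that any two adjacent cells of $\Gamma$ have total $f$-value at most 2.

**Step 2: at most one cell is weak.** Call $P\in\Gamma$ *weak* if $f(P)\le\varepsilon$. By Step 1, a domino containing a weak cell has total at most $1+\delta+\varepsilon$, whether or not that cell meets $A$.

Two weak cells in different dominoes would make the sum in (8) at most $8+2(1+\delta+\varepsilon)$. Two in the same domino would make it at most $10+2\varepsilon$. Both contradict (8).

**Step 3: a common direction.** We have $W>3+\delta+\varepsilon$. Replacing $A$ by $-A$ if necessary, we may assume that the square $\{1,2\}\times\{\pm2\}$ has total $f$-value greater than $3+\delta+\varepsilon$.

Its heavier domino has total greater than $1.5+\delta>1+2\delta$, so both of its cells meet $A$. Together with $S_a$, they give a free triple of total size greater than $5.5$. By (4), its stabiliser $M$ has $\|M\|=1$. Moreover, the points of $A$ in each of the two cells lie in one $M$-coset, and $S_a$ misses an $M$-coset in $a$.

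Let $X$ be the part of $A$ in the heavier of these two cells. Then
$$1\ge\|X\|>\frac{3+\varepsilon}4>\frac{1+\varepsilon}2>\varepsilon.$$
Let $Y$ be the part of $A$ in the vertically adjacent cell of the square. The other two cells of the square have total at most 2, so $\|X\|+\|Y\|>1$. In particular $Y\ne\varnothing$. Also
$$\|X-Y\|\le5-\sigma(b)\le1+\varepsilon<2\|X\|,$$
so $Y$ lies in one $M$-coset. By the pigeonhole principle, $X-Y$ is a full $M$-coset. Thus $S_b$ misses an $M$-coset in $b$.

The two missed cosets span a hyperplane $\ker z$ with $\ker z\cap K=M$.

**Step 4: propagation.** Suppose that $P\in\Gamma$ is not weak and that $z\equiv c$ on $A\cap P$. We claim that $z\equiv c$ on the points of $A$ in every adjacent cell.

Suppose that such a point $v$ has $z(v)\ne c$. Then one of the sets $\pm(v-(A\cap P))$ lies in an $M$-coset of $a$ or $b$ on which $z\neq0$. This set has size greater than $\varepsilon$ and avoids $A\cup(-A)$. The coset with $z=0$ also avoids $A\cup(-A)$. So $\sigma(a)<4-\varepsilon$ or $\sigma(b)<4-\varepsilon$, and both are false. This proves the claim.

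Start from $X$, whose cell is not weak. By Step 2 and 2-connectivity, $z$ takes a single value $c$ on all points of $A$ in the cells of $\Gamma$.

By (8), some domino $\{P,Q\}$ satisfies $f(P)+f(-Q)>1$. Then $(A\cap P)+(A\cap(-Q))$ is a full $M$-coset in $a$ or $-a$. It avoids $A$, and $z=2c$ on it. If $c\ne0$, then $A$ misses two $M$-cosets in that cell, contrary to (9).

Hence $c=0$, and $\|A\cap\ker z\|>10>2\alpha$. This contradicts the choice of $H$, and proves the structural statement of Theorem 1. ∎

## 8. Constructions

**Sharpness in Theorem 1, and Corollary 2.** In $\mathbb F_5^3$, let
$$\Xi=\Big((\{1\}\times\mathbb F_5^2)\setminus\{(1,0,0),(1,1,0),(1,-1,0)\}\Big)\ \cup\ \Big(\{-1,-2\}\times\{\pm2\}\times\{0\}\Big).$$
This set has $22+4=26$ elements.

In a solution of $p+q=r$ in $\Xi$, the first coordinates must read
$$1+(-2)=-1,\qquad(-1)+(-1)=-2,\qquad\text{or}\qquad(-2)+(-2)=1.$$
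In each case two of the three points have third coordinate zero, so all three do. Then all three second coordinates lie in $\{\pm2\}$, which is sum-free. Hence $\Xi$ is sum-free.

On the other hand,
$$(1,0,1)+(1,2,-1)+(-2,-2,0)=0,$$
so $\Xi\cup(-\Xi)$ is not sum-free. Both properties pass to $\Xi\times\mathbb F_5^{n-3}$, which has $26\cdot5^{n-3}$ elements.

A normal set, or a subset of a VL-set, lies in a sum-free set that is symmetric about $0$. So $\Xi\times\mathbb F_5^{n-3}$ is of neither kind. This completes the proofs of Theorem 1 and Corollary 2. ∎

**Proof of Theorem 3.** By Theorem 1, a maximal sum-free set with more than $26\cdot5^{n-3}$ elements is a set $\{\lambda=\pm1\}$ or a VL-set. Both are periodic when $n\ge4$. This gives the upper bound.

For the lower bound we combine (1) with the "halves" used in [L, Example 1] and [R]. Choose $D\subseteq\mathbb F_5^{n-2}\setminus\{0\}$ containing exactly one vector from each pair $\pm p\ne0$. In $\mathbb F_5\times\mathbb F_5^{n-2}\times\mathbb F_5$, put
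$$\Pi=\{\pm(1,p,z):p\in D,\ z\in\mathbb F_5\}\ \cup\ \{(x,0,\pm1):x\ne0\}.$$
Then $\Pi=-\Pi$ and $|\Pi|=5(5^{n-2}-1)+8=5^{n-1}+3$. As this number is not divisible by 5, the set $\Pi$ is aperiodic.

To see that $\Pi$ is sum-free, suppose that three of its elements sum to zero, and count how many belong to the first part.

- If none does, the last coordinates give $\pm1\pm1\pm1=0$, which is impossible.
- If one does, the middle coordinates cannot cancel.
- If two do, their middle coordinates cancel. Then so do their first coordinates, and the third element has $x=0$, which is excluded.
- If all three do, the first coordinates give $\pm1\pm1\pm1=0$, which is impossible.

Finally, every point outside $\Pi$ lies in $\Pi+\Pi$. For $p\in D$ and $x\ne1$, we have
$$(x,p,z)=(1,p,z-1)+(x-1,0,1),$$
and the negatives of these points are covered by symmetry. Next, $(0,0,z)=(1,p,z)+(-1,-p,0)$. Every $(x,0,z)$ with $z\in\{0,\pm2\}$ is a sum of two elements of the second part. So $\Pi$ is maximal. ∎
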